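# Scheduling with Predictions and the Area under the Workload

Claude

*Autonomous unpublished manuscript*

**Abstract.** Mitzenmacher derived formulae for the expected time a job spends in an M/G/1 queue that schedules by predicted service times. We give one short proof of all of them. Its only queueing ingredient, proved here in a few lines, is that $u$ units of work take expected time $u/(1-\sigma)$ to clear when new work arrives at load $\sigma$. Cutting the region under a workload graph into horizontal segments reduces the hard part of the analysis, the waiting time, to this fact. The proof needs no density and no finite second moment.

## I. Introduction

A scheduler often has only a prediction of how long a job will take. Mitzenmacher [1] studied this situation for a single server with Poisson arrivals, where each job independently draws a service time $X$ and a predicted service time $Y$ from a joint density $g(x,y)$. His main result is a set of equilibrium formulae for predicted priority classes, *shortest predicted job first* (SPJF), its preemptive version (PSPJF), and *shortest predicted remaining processing time* (SPRPT). Dividing by the corresponding value for $Y=X$ gives the *price of misprediction*.

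The hard case is the waiting time under SPRPT. An arriving job waits for jobs that arrived with small predictions, and also for jobs whose large predictions have since been worn down by service. Jobs of the second kind do not appear as a Poisson stream, and earlier proofs bring in extra machinery to handle them.

We show that both kinds can be handled by one calculation. A job that adds $z$ to the relevant workload starts, for each $u$ between $0$ and $z$, a horizontal segment under the workload graph. The length of this segment is the time needed to clear $u$ units of work. So the job accounts for expected area
$$\int_0^z \frac{u}{1-\sigma}\,du=\frac{z^2}{2(1-\sigma)},$$
regardless of when or why it was added. Summing over jobs gives the mean workload, and one more clearing time gives the mean wait.

The formulae are known; our contribution is the proof. It is contained in Section III. Section IV and the appendix only substitute particular policies.

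## II. Related Work

The derivations in [1] go policy by policy. For SPJF they take a limit of Cobham's priority formula [2]. For SPRPT they follow Schrage and Miller [3], finding the probability that a suitable busy period is in progress, the first two moments of the job that starts it, and the first two moments of its length.

The SOAP analysis of Scully, Harchol-Balter and Scheller-Wolf [4] covers a much larger class of policies, including those below, and we borrow its language of ranks. It treats the work already in the system by a transformation to a queue with server vacations. Shahout and Mitzenmacher [5, Lemma 7] use SOAP to obtain the compact SPRPT formula that we also reach. Direct mean-value treatments of priority queues are older; see O'Donovan [6].

The shortest alternative we know applies rate conservation to the square of the relevant workload $V$, as in the work decomposition arguments of Scully [7] and Hong and Scully [8]. This takes separate averages over the two kinds of jumps and yields an equation of the form $\mathbf E[V]=\sigma\mathbf E[V]+c$. An integrability argument is then needed, since $\mathbf E[V]=\infty$ also solves it.

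The busy-period, vacation and rate conservation routes all use the mean clearing time, together with a second tool for the work found on arrival. Our proof removes the second tool. It uses no higher moments of busy periods, transforms, vacations, rate conservation or Pollaczek–Khinchine formula, and it obtains $\mathbf E[V]$ directly as an integral.

The ingredients have precedents. Lemma 1 is classical, and the first and last steps of our proof are standard tagged-job arguments [3], [4]. For an ordinary queue, horizontal slicing is a geometric form of the preemptive last-in-first-out representation of the workload, used by Cooper and Niu [9] and Niu [10] to explain Beneš's formula. The passage from area per job to a time average is Brumelle's extension of Little's law [11]. What we add is the observation that slicing applies unchanged to the non-Poisson jumps, which are the source of the difficulty in [1].

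## III. Clearing Times

Jobs arrive as a Poisson process of rate $\lambda$ on the whole time axis, carrying independent copies of a pair $(X,Y)$ of positive random variables. We assume only that $\rho=\lambda\mathbf E[X]<1$. Write
$$\rho_{<q}=\lambda\mathbf E[X;\,Y<q],\qquad \rho_{\le q}=\lambda\mathbf E[X;\,Y\le q].$$

We use one property of the arrival process $\Pi$, the Mecke equation [12, Theorem 4.1]. Let $j_t$ be an extra job inserted at time $t$, with an independent pair $(X,Y)$. For every measurable $F\ge0$,
$$\mathbf E\sum_{j\in\Pi}F(j,\Pi)=\lambda\int_{-\infty}^{\infty}\mathbf E\,F(j_t,\Pi\cup\{j_t\})\,dt. \tag{1}$$

### A. A Simple Example

Suppose that at time $s$ the server faces $u$ units of work, and that it also takes on every later arrival whose prediction lies in a fixed set $C$. Let $A(s,t]$ be the total service time of such arrivals in $(s,t]$, and let $\sigma=\lambda\mathbf E[X;\,Y\in C]<1$. The *clearing time* is
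$$D=D_C(s,u)=\inf\{d\ge0:\ d\ge u+A(s,s+d]\}.$$
We allow $s$ and $u$ to be random, provided they *do not look ahead*: for each $t$, the arrivals before $t$ determine whether $s<t$ and, if so, the values of $s$ and $u$.

**Lemma 1.** $\mathbf E[D]=\mathbf E[u]/(1-\sigma)$.

*Proof.* Since $D\ge u$, we may assume $\mathbf E[u]<\infty$. Let $D_n=\min(D,n)$. The event $s<t\le s+D_n$ depends only on arrivals before $t$, so (1) gives
$$\mathbf E\,A(s,s+D_n]=\sigma\int\Pr(s<t\le s+D_n)\,dt=\sigma\mathbf E[D_n].$$
As $D_n\le u+A(s,s+D_n]$, we get $\mathbf E[D_n]\le\mathbf E[u]/(1-\sigma)$ for all $n$, so $\mathbf E[D]<\infty$. Then $D=u+A(s,s+D]$, and the same calculation gives $\mathbf E[D]=\mathbf E[u]+\sigma\mathbf E[D]$. ∎

### B. General Predictions

A job's *age* is the service it has received. A job with prediction $y$ and age $a$ has *rank* $r(y,a)\ge0$, where $r$ is measurable, $r(y,0)=y$, and $r$ is nonincreasing in $a$. The server works on the job of least rank, with ties going to the earliest arrival. Preempted jobs keep their progress. Since service never raises a rank, the server switches jobs only at arrivals and completions.

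Let $Z_q$ be the amount of service that a job receives at rank at most $q$:
$$Z_q=\int_0^X\mathbf 1\{r(Y,a)\le q\}\,da.$$
The policies of [1] are the following.

| Policy | $r(y,a)$ for $a>0$ | $Z_q$ |
|---|---|---|
| Priority classes, SPJF | $0$ | $X$ |
| PSPJF | $y$ | $X\,\mathbf 1\{Y\le q\}$ |
| SPRPT | $(y-a)^+$ | $(X-(Y-q)^+)^+$ |

Equilibrium has its usual meaning [13]. Because $\rho<1$, the system is empty at arbitrarily early and late times, and these times do not depend on the policy. Running the policy between them gives a stationary schedule whose past depends only on past arrivals. By (1), an average over jobs is an expectation for a job inserted at time $0$. Also by (1), almost surely no job arrives at the exact instant when another completes or first reaches a specified rank. We ignore such coincidences.

Insert a *tagged* job at time $0$, with service time $x$ and prediction $y$. Its *waiting time* $W(y)$ lasts until it is first served, and its *residence time* $R(x,y)$ lasts from then until it leaves.

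**Theorem 2.** *For every such rank function,*
$$\mathbf E[W(y)]=\frac{\lambda\mathbf E[Z_y^2]}{2(1-\rho_{<y})(1-\rho_{\le y})},\qquad
\mathbf E[R(x,y)]=\int_0^x\frac{da}{1-\rho_{<r(y,a)}}.$$
*The first identity includes the case where both sides are infinite.*

*Proof.* Call a job *urgent* if its rank is at most $y$. An urgent job stays urgent until it leaves. In the system without the tagged job, let $V(t)$ be the total true remaining service time of the urgent jobs, taken right-continuous in $t$. We apply Lemma 1 three times.

**The wait.** The tagged job waits for exactly the urgent jobs it finds and the later arrivals with prediction below $y$. So $W(y)=D_{(0,y)}(0,V(0))$, and
$$\mathbf E[W(y)]=\frac{\mathbf E[V(0)]}{1-\rho_{<y}}. \tag{2}$$

**The urgent work.** Each job with $Z_y>0$ makes $V$ jump once, by $Z_y$, when it becomes urgent. While an urgent job is present, the non-urgent jobs receive no service, so none of them becomes urgent. Hence, *as long as $V$ stays above a positive level, it falls at rate $1$ and jumps only at arrivals with prediction at most $y$.*

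Slice the region $\{(t,h):0<h<V(t)\}$ into maximal horizontal segments. Each segment begins at a jump of $V$. Assign it to the job that caused that jump.

```
 V |     B
   | A   B B
   | A A B B B
   | A A A A A A     C
   | A A A A A A A   C C
   | A A A A A A A A C C C
   +------------------------ t
```
*Fig. 1. The region under $V$, divided among three jobs.*

A job that makes $V$ jump at time $s$ owns one segment for each $u\in(0,Z_y)$, at height $V(s)-u$. This segment ends when $V$ has come down by $u$. By the italicized observation, its length is $D_{(0,y]}(s,u)$.

For an inserted job with given $(X,Y)$, the number $Z_y$ is fixed, and the time $s$ at which the job becomes urgent does not look ahead. By Lemma 1 and Tonelli's theorem, the expected area it owns is
$$\int_0^{Z_y}\frac{u}{1-\rho_{\le y}}\,du=\frac{Z_y^2}{2(1-\rho_{\le y})}.$$

Let $H_j(t)$ be the length of the vertical cross-section at time $t$ of the part owned by job $j$. Then $V(0)=\sum_jH_j(0)$. By (1) and stationarity,
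$$\mathbf E[V(0)]=\lambda\int\mathbf E[H_{j_t}(0)]\,dt=\lambda\,\mathbf E\int H_{j_0}(-t)\,dt=\frac{\lambda\mathbf E[Z_y^2]}{2(1-\rho_{\le y})},$$
because the last integral is the area owned by $j_0$. Together with (2), this proves the first formula.

**The residence.** The residence time is $x$ plus the total length of the interruptions. Suppose a job $(X,Y)$ is inserted at a time $t$ when the tagged job is in service at age $a$, and put $q=r(y,a)$. The new job interrupts exactly when $Y<q$.

During the interruption the tagged job keeps rank $q$, and the jobs already behind it stay behind it. So the interruption lasts $D_{(0,q)}(t,X)$. Given the past and $(X,Y)$, this has mean $X/(1-\rho_{<q})$. By (1), interruption time therefore accrues at the expected rate
$$\frac{\lambda\mathbf E[X;\,Y<q]}{1-\rho_{<q}}=\frac{\rho_{<q}}{1-\rho_{<q}}$$
while the tagged job is in service. Over those times its age runs through $[0,x]$ at unit speed, so
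$$\mathbf E[R(x,y)]=x+\int_0^x\frac{\rho_{<r(y,a)}}{1-\rho_{<r(y,a)}}\,da=\int_0^x\frac{da}{1-\rho_{<r(y,a)}}.\qquad∎$$

## IV. Single Queue Models

We now recover the formulae of [1]. When $(X,Y)$ has a density $g$, let $f_s$ and $f_p$ be the densities of $X$ and $Y$. Then $\rho_{<q}=\rho_{\le q}$, and we follow [1] in calling this value $\rho'_q$. The expected time in the system is the average of $\mathbf E[W(y)]+\mathbf E[R(x,y)]$ over $g$.

Theorem 2 allows $Y=X$, so it also gives the full-information formulae. It thus supplies both terms of each price of misprediction, which is defined whenever they are finite.

### A. Priority-based Systems

Suppose jobs of true type $\ell$ arrive at rate $\lambda_\ell$, have service time distributed as $S_\ell$, and are predicted to have type $j$ with probability $m_{\ell j}$. Let $Y\in\{1,\dots,k\}$ be the predicted type. Without preemption $Z_i=X$, so
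$$\mathbf E[W(i)]=\frac{\lambda\mathbf E[X^2]}{2(1-\rho_{\le i-1})(1-\rho_{\le i})},\qquad
\rho_{\le i}=\sum_{j\le i}\sum_{\ell}\lambda_\ell m_{\ell j}\mathbf E[S_\ell].$$
This is the formula of [1], where $\lambda$ is written as $\rho/\mathbf E[X]$.

### B. Shortest Predicted Job First

Again $Z_y=X$. The residence time is $x$, and
$$\mathbf E[W(y)]=\frac{\lambda\mathbf E[X^2]}{2(1-\rho'_y)^2}.$$
With $\rho_x=\lambda\mathbf E[X;\,X\le x]$, the price of misprediction for the waiting time is therefore
$$\int_0^\infty\frac{f_p(y)}{(1-\rho'_y)^2}\,dy\ \bigg/\int_0^\infty\frac{f_s(x)}{(1-\rho_x)^2}\,dx.$$

### C. Shortest Predicted Remaining Processing Time

Theorem 2 gives
$$\mathbf E[W(q)]=\frac{\lambda\,\mathbf E\big[((X-(Y-q)^+)^+)^2\big]}{2(1-\rho'_q)^2},\qquad
\mathbf E[R(x,y)]=\int_0^x\frac{da}{1-\rho'_{(y-a)^+}}. \tag{3}$$
The residence time is exactly as in [1]. The waiting time is stated there in a longer form. With $\mu_k=\mathbf E[X^k;\,Y\le q]$, that form is
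$$b\left(\frac{a_2}{2a_1(1-\rho'_q)}+\frac{\lambda\mu_2}{2(1-\rho'_q)^2}\right), \tag{4}$$
where
$$b=\rho'_q+\lambda\mathbf E[Z_q;\,Y>q],\qquad a_k=(1-b)\mu_k+\mathbf E[Z_q^k;\,Y>q].$$

Since $Z_q=X$ when $Y\le q$, these definitions say that $b=\lambda\mathbf E[Z_q]$ and $a_k=\mathbf E[Z_q^k]-b\mu_k$. In particular $\lambda a_1=b(1-\rho'_q)$. So (4) equals
$$\frac{\lambda(a_2+b\mu_2)}{2(1-\rho'_q)^2}=\frac{\lambda\mathbf E[Z_q^2]}{2(1-\rho'_q)^2},$$
in agreement with (3). If $b=0$, then (4) is undefined and (3) gives $0$.

## V. Comparison with Simulations

This section is a check and is not part of the proof. In the main example of [1], a job with service time $x$ has an exponential prediction with mean $x$. Under SPRPT, for $0\le z<x$,
$$\Pr(Z_q>z\mid X=x)=1-e^{-(q+x-z)/x}.$$
Integrating against $2z\,dz$ and averaging over $X$ gives
$$\mathbf E[Z_q^2]=(1-2/e)\,\mathbf E[X^2]+(2/e)\,\mathbf E[X^2;\,Y\le q].$$
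So the mean wait under SPRPT is a fixed mixture of the mean waits under SPJF and PSPJF.

Let $L=\mathbf E[X/(1-\rho'_Y)]=-\lambda^{-1}\ln(1-\rho)$, the mean residence time under PSPJF. Given $X=x$, the rank $(Y-a)^+$ is distributed as $Y$ with probability $e^{-a/x}$, and is otherwise $0$. Hence the mean residence time under SPRPT is $\mathbf E[X]/e+(1-1/e)L$. The mean times in the system therefore satisfy
$$T_{\rm SPRPT}=\Big(1-\frac2e\Big)T_{\rm SPJF}+\frac2e\,T_{\rm PSPJF}-\Big(\frac3e-1\Big)(L-\mathbf E[X]). \tag{5}$$

The table evaluates (5) for exponential service times with mean $1$, using the SPJF and PSPJF values in [14, Table 1].

| $\lambda$ | Equation (5) | Simulation in [1] | Numerical integration in [1] |
|---|---|---|---|
| 0.5 | 1.658 | 1.6588 | 1.6531 |
| 0.6 | 1.939 | 1.9397 | 1.9305 |
| 0.7 | 2.369 | 2.3684 | 2.3539 |
| 0.8 | 3.137 | 3.1376 | 3.1168 |
| 0.9 | 5.098 | 5.0973 | 5.0481 |
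| 0.95 | 8.403 | 8.4075 | 8.3221 |
| 0.98 | 16.757 | 16.7852 | 16.6239 |
| 0.99 | 28.914 | 28.7847 | 28.7302 |

Equation (5) is closer to the simulation in every row but the last, and is within $0.1\%$ of it for $\lambda\le0.95$. Since (3) and (4) agree exactly, this suggests that the small gap reported in [1] comes mostly from numerical integration.

## VI. Conclusion

The wait of a job, each of its interruptions, and each horizontal segment under the urgent workload are all clearing times. One first-moment calculation therefore gives the queueing formulae of [1], along with their full-information counterparts. The argument uses the assumption that ranks never increase with age. For policies without this property we do not claim to simplify the analysis of [4].

## Appendix: The Formulae for PSPJF

With $r(y,a)=y$ and a density $g$, Theorem 2 gives
$$\mathbf E[W(y)]=\frac{\lambda\int_0^y\int_0^\infty x^2g(x,t)\,dx\,dt}{2(1-\rho'_y)^2},\qquad
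\mathbf E[R(x,y)]=\frac{x}{1-\rho'_y}.$$

The appendix of the 2019 text of [1] has $\int_0^yt^2f_p(t)\,dt$ in place of the double integral, so it squares the predicted service time instead of the true one. This is a slip. Doubling every prediction leaves the schedule unchanged, but would multiply each job's expected wait by four under that expression. The formula above is the corrected statement, and the two agree when $Y=X$.
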